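\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[equation]{Claim}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\MJ}{\widehat{\mathscr{I}}}
\newcommand{\GR}{\omega^{GR}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Lnum}{\Lambda^{\mathrm{num}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}
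\DeclareMathOperator{\Char}{char}

\begin{document}

\title[Mather-Jacobian multiplier ideals and canonical sheaves]{Mather-Jacobian multiplier ideals, canonical sheaves and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the colon of the Grauert-Riemenschneider canonical sheaf by the canonical sheaf as a Mather-Jacobian multiplier ideal, on any variety and in any characteristic. This turns an inclusion of Niu-Ulrich into an exact formula. We then extend their criterion for a curve to be a local complete intersection to every dimension and characteristic, with an optimal exponent. Finally we determine the surface singularities for which their conjecture on integrally closed ideals holds. Among normal singularities these are exactly the rational double points.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Mather-Jacobian multiplier ideals (MJ-multiplier ideals for short) were introduced by Ein-Ishii-Musta\c{t}\u{a} \cite{EIM} and, on normal varieties, by de Fernex-Docampo \cite{dFD}. Niu-Ulrich \cite{NU} proved that in characteristic zero every variety satisfies
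$$\MJ(\sO_X)\cdot\omega_X\subseteq\GR_X.$$
They also proved two theorems on curves, and asked how far these results extend. We work over an algebraically closed field $k$, of \emph{arbitrary characteristic} unless stated otherwise. Varieties are separated, of finite type, reduced and equidimensional, but may be reducible.

Our first result gives the largest sheaf that can replace $\MJ(\sO_X)$ in the above inclusion. It involves the lci-defect ideal $\mf d_X$, which vanishes exactly where $X$ is not a local complete intersection. Colons are taken in the total ring of fractions.

\begin{theorem}\label{t:A}
For every variety $X$ over $k$ one has
$$(\GR_X:\omega_X)=\MJ(\mf d_X^{-1})=(\MJ(\sO_X):\mf d_X).$$
If $\Char k=0$ or $\dim X\le 2$, then moreover $\omega_X/\GR_X$ is locally isomorphic to an ideal of $\sO_X/\MJ(\sO_X)$.
\end{theorem}

\noindent For normal complex varieties the first equality is \cite[Theorem C]{dFD}, and its extension to all varieties was asked for in \cite[Remark 2.6]{NU}. The proof is short, and rests on the linkage computation already used in both papers. See also \cite{Niu} for the role of $\mf d_X$ on Gorenstein varieties.

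Next we ask when the inclusion of Niu-Ulrich is an equality. On a curve, $(\GR_X:\omega_X)$ is the conductor $\mf C_X$, and \cite[Theorem 1.3]{NU} says that it equals $\MJ(\sO_X)$ exactly for local complete intersections. This fails in every higher dimension. We show that it becomes true after twisting by a power of the maximal ideal, and we find the precise power needed.

\begin{theorem}\label{t:B}
Let $X$ be a variety over $k$ of dimension $d\ge1$, let $x$ be a closed point with ideal $\mf m$, and let $t\ge d-1$ be a real number. The following are equivalent:
\begin{itemize}
\item[(1)] $X$ is a local complete intersection at $x$;
\item[(2)] $\MJ(\mf m^t)\cdot\omega_X=\GR_X(\mf m^t)$ at $x$;
\item[(3)] $\MJ(\mf m^t)=(\GR_X(\mf m^t):\omega_X)$ at $x$.
\end{itemize}
If $X$ is normal, and either $d=2$, or $d\ge3$ and $\Char k=0$, then $t\ge d-2$ suffices. Neither bound can be replaced by a smaller nonnegative number.
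\end{theorem}

\noindent The case $d=1$, $t=0$ is the criterion of Niu-Ulrich. The case $d=2$, $t=0$ says that a normal surface has $\MJ(\sO_X)\cdot\omega_X=\GR_X$ if and only if it is a local complete intersection. In positive characteristic the proof of the bound $d-1$ uses no resolution of singularities.

Our last result concerns surfaces. On a curve, every integrally closed ideal inside $\MJ(\sO_X)$ is an MJ-multiplier ideal \cite[Theorem 1.2]{NU}. The same was conjectured locally on every surface \cite[Conjecture 3.6]{NU}, following the results of Lipman-Watanabe \cite{LW}, Favre-Jonsson \cite{FJ} and Tucker \cite{Tu} for ordinary multiplier ideals.

\begin{theorem}\label{t:C}
Let $X$ be a surface over $k$. Then $\MJ(\sO_X)\subseteq\sO_X$, and for a closed point $x$ the following are equivalent:
\begin{itemize}
\item[(1)] every integrally closed ideal $\mf a\subseteq\MJ(\sO_X)_x$ is an MJ-multiplier ideal;
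\item[(2)] every such ideal with $\MJ(\sO_X)_x/\mf a$ of finite length is an MJ-multiplier ideal;
\item[(3)] on a log resolution $Y\to\Spec\sO_{X,x}$ of $\Jac_X\cdot\mf m$, the exceptional $\mathbb Q$-divisor numerically equivalent to $\widehat K_{Y/X}-J_{Y/X}$ has all coefficients $>-1$.
\end{itemize}
If $X$ is normal, these hold if and only if $x$ is a smooth point or a rational double point. If $X$ is a local complete intersection, they hold if and only if its normalization is log terminal over $x$.
\end{theorem}

\noindent Thus the conjecture is false, even for $\mf m$-primary ideals on the cone over a twisted cubic.

\section{Mather-Jacobian multiplier ideals and canonical sheaves}

\noindent Let $X$ be a variety of dimension $d\ge1$, with total ring of fractions $K$ and normalization $X'$. We omit the direct image from $X'$ to $X$ in the notation. Ideals named $\mf a$ or $\mf b$ are always nonzero on every component. We view $\omega_X$ inside the module $\Omega^d_K$ of rational $d$-forms. Recall that $\omega_X$ satisfies Serre's condition $S_2$, that $\omega_{X'}$ is its largest $\sO_{X'}$-submodule, and that $(\omega_X:\omega_X)=\sO_X$ when $X$ is $S_2$.

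A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety proper and birational over $X$. That variety is smooth at the generic point of $E$, so rational functions and rational $d$-forms have an order along $E$. The order of a module is the minimum of the orders of its elements.

\begin{definition}
Put $a_E:=\ord_E\Omega^d_X-\ord_E\Jac_X$. For an ideal $\mf a$, a real number $t$ and an open set $U$, let
\begin{align*}
\MJ(\mf a^t)(U)&:=\{u \mid \ord_Eu+a_E\ge\lfloor t\ord_E\mf a\rfloor\text{ for all }E\},\\
\GR_X(\mf a^t)(U)&:=\{\eta \mid \ord_E\eta\ge\lfloor t\ord_E\mf a\rfloor\text{ for all }E\}.
\end{align*}
Here $u$ is a rational function, $\eta$ is a rational $d$-form, and $E$ runs over the divisors whose center meets $U$. For $t=0$ we write $\MJ(\sO_X)$ and $\GR_X$.
\end{definition}

\begin{remark}\label{r:res}
Let $Y\to X$ be a log resolution of $\Jac_X$, and set
$$\Lambda_Y:=\sum_{E\subset Y}a_EE=\widehat K_{Y/X}-J_{Y/X}.$$
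For every $E$ over $X$, the number $a_E$ is the sum of $\ord_E\Lambda_Y$ and the discrepancy of $E$ over $Y$. So if $\Char k=0$ or $d\le2$, the above sheaves are computed on one log resolution and are coherent. In characteristic zero they are the usual ones. In the remaining cases we neither claim nor use coherence. Equality ``at $x$'' always means equality of stalks.
\end{remark}

Suppose that $X=\Spec R\subset\nA^N$ has ideal $I$ and codimension $c\ge1$. A tuple $F=(F_1,\dots,F_c)$ of elements of $I$ defines a $K$-linear map $\phi_F:\Omega^d_K\to K$ by
$$dF_1\wedge\dots\wedge dF_c\wedge\eta=\phi_F(\eta)\,dx_1\wedge\dots\wedge dx_N.$$
Let $\mf n$ be the $R$-module generated by the $\phi_F$. It does not change when a redundant coordinate is adjoined, so it is independent of the embedding. We define $\ord_E\phi$ by the rule $\ord_E\phi(\eta)=\ord_E\phi+\ord_E\eta$.

If $F$ defines a complete intersection $V$ that agrees with $X$ at the generic points of $X$, then adjunction gives
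$$\phi_F(\omega_X)=(I_V:I)R;$$
see \cite[Proposition 9.1]{EM}. The sum of these ideals is the \emph{lci-defect ideal} $\mf d_X$ of \cite{dFD}. It is trivial at $x$ if and only if some such $V$ equals $X$ near $x$, that is, if and only if $X$ is a local complete intersection at $x$.

\begin{lemma}\label{l:ord}
{\rm(1)} One has $\mf n(\Omega^d_X)=\Jac_X$ and $\mf n(\omega_X)=\mf d_X$. Hence for every $E$,
$$\ord_E\mf n=-a_E,\qquad \ord_E\omega_X=a_E+\ord_E\mf d_X.$$
{\rm(2)} If $\phi\in\mf n$ is nonzero on every component, then the zero set of the ideal $\mf q=\phi(\omega_X)$ is empty or of pure codimension one.
\end{lemma}

\begin{proof}
(1) The values $\phi_F(dx_{i_1}\wedge\dots\wedge dx_{i_d})$ are, up to sign, the maximal minors of the Jacobian matrix of $F$. This gives the first equality. Choose general generators of $I$, so that any $c$ of them define a $V$ as above. The corresponding $\phi_F$ generate $\mf n$, which gives the second equality. Now take orders.

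(2) Suppose that $\mf p$ is a minimal prime of $\mf q$ of height at least two. Then $R_{\mf p}/\mf q_{\mf p}$ embeds in $H^1_{\mf p}(\mf q_{\mf p})$. This module is zero since $\mf q\cong\omega_X$ is $S_2$, a contradiction.
\end{proof}

\begin{theorem}\label{t:colon}
For every ideal $\mf a$ and every real $t$ one has
$$(\GR_X(\mf a^t):\omega_X)=(\MJ(\mf a^t):\mf d_X).$$
For $t=0$ both sides equal $\MJ(\mf d_X^{-1})$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:ord}, on any affine open set each side consists of the $u$ such that
$$\ord_Eu+a_E+\ord_E\mf d_X\ge\lfloor t\ord_E\mf a\rfloor$$
for all $E$. For $t=0$ this is the definition of $\MJ(\mf d_X^{-1})$.
\end{proof}

The second part of the next statement removes the hypotheses ``Gorenstein'' and ``over $\mathbb C$'' from \cite[Proposition 3.12]{NU}.

\begin{corollary}\label{c:cond}
{\rm(1)} If $X$ is $S_2$, then $\MJ(\sO_X)\subseteq\MJ(\mf d_X^{-1})\subseteq\mf C_X$. If $X$ is a curve, then $(\GR_X:\omega_X)=\mf C_X$ and $\MJ(\sO_X)=\mf d_X\cdot\mf C_X$.

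{\rm(2)} If $X$ is any variety with $\MJ(\sO_X)=\mf C_X$, then $\omega_{X'}=\GR_{X'}$.
\end{corollary}

\begin{proof}
(1) We have $u\omega_X\subseteq\omega_{X'}$ if and only if $u\sO_{X'}\subseteq(\omega_X:\omega_X)=\sO_X$. So $(\omega_{X'}:\omega_X)=\mf C_X$. Also $\GR_X\subseteq\omega_{X'}$, with equality for curves. On a curve, $\mf C_X=(\MJ(\sO_X):\mf d_X\sO_{X'})$ is a relation among invertible ideals of $\sO_{X'}$, which gives the last formula.

(2) The ideal $\mf n(\omega_{X'})\subseteq\sO_X$ is an $\sO_{X'}$-module, so it lies in $\mf C_X=\MJ(\sO_X)$. Since $\ord_E\mf n=-a_E$, we get $\ord_E\omega_{X'}\ge0$ for all $E$.
\end{proof}

In characteristic $p>0$ we shall replace vanishing theorems by the Cartier operator $\kappa$ on rational forms of top degree. The idea comes from $F$-adjunction \cite{Sch}. Recall that $\kappa$ is additive, satisfies $\kappa(u^p\eta)=u\kappa(\eta)$, preserves regular forms on smooth varieties, and commutes with Poincar\'e residues. It also preserves the condition $\ord_E\eta\ge-n$ for each $n\ge0$, because $z^n\kappa(\eta)=\kappa(z^{pn}\eta)$.

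\begin{lemma}\label{l:cartier}
Let $\Char k=p>0$. Let $A\subseteq B$ be a finite birational extension of reduced rings essentially of finite type over $k$, with $B$ regular of dimension one. Let $M$ be a $\kappa$-stable $A$-module of rational top forms, containing a form that is nonzero on every component. Then $M$ contains the module $\omega_B$ of regular top forms.
\end{lemma}

\begin{proof}
Multiplying the given form by the conductor of $A\subseteq B$, we see that $b\omega_B\subseteq M$ for some nonzerodivisor $b\in B$. Take $p^e$ larger than the order of $b$ at every maximal ideal. At such an ideal choose coordinates $z_1,\dots,z_r$ over $k$, with $z_1$ a uniformizer. Locally $b\omega_B$ contains $(z_1\cdots z_r)^{p^e-1}dz_1\wedge\dots\wedge dz_r$, which $\kappa^e$ sends to $dz_1\wedge\dots\wedge dz_r$. Hence the $B$-module $\kappa^e(b\omega_B)\subseteq M$ equals $\omega_B$.
\end{proof}

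In characteristic zero $\MJ(\sO_X)\subseteq\sO_X$ always holds \cite[Corollary 2.14]{EIM}. In positive characteristic it was proved for curves in \cite[Proposition 3.2]{NU}, and Corollary \ref{c:cond} covers all $S_2$ varieties. For surfaces no depth hypothesis is needed.

\begin{proposition}\label{p:ideal}
If $X$ is a surface, then $\MJ(\sO_X)\subseteq\sO_X$.
\end{proposition}

\begin{proof}
We may assume $\Char k=p>0$. Localize $R$ at a closed point $x$ with ideal $\mf m$, and let $Y\to\Spec R$ be a log resolution of $\Jac_X$. By Lemma \ref{l:ord}, $\mf n\sO_Y$ is invertible. By Cramer's rule, the differentials of the elements of $I$ therefore generate a locally free $\sO_Y$-module of rank $c$. The fiber over $x$ has dimension at most one. So $c-1$ general sections of this bundle are everywhere independent, and two more generate the quotient line bundle. We obtain $F_0,\dots,F_c\in I$ such that
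$$\phi_0=\phi_{(F_0,F_2,\dots,F_c)}\quad\text{and}\quad\phi_1=\phi_{(F_1,F_2,\dots,F_c)}$$
generate $\mf n\sO_Y$.

Let $s$ be a variable, let $R_1=R[s]_{\mf m[s]}$, which is a local ring of $X\times\nA^1$, and let $Y_1=Y\times_RR_1$. Let $\phi$ be the map on rational $3$-forms given by $(F_0+sF_1,F_2,\dots,F_c)$, and define $\theta$ by $\phi(\theta)=1$. Let $C\subset Y_1$ be the zero divisor of the section $\phi_0+s\phi_1$ of $\mf n\sO_{Y_1}$. It is a localization of the graph of $-\phi_0/\phi_1$. Thus it is regular, it is birational onto its image in $\Spec R_1$, and $\Jac_X$ vanishes on none of its components. It is proper over $R_1$ with finite closed fiber, hence finite over $R_1$.

The module $M=H^0(Y_1,\omega_{Y_1}(C))$ is $\kappa$-stable and contains $\MJ(\sO_X)_x\,\theta$. The module $R_1\theta$ is $\kappa$-stable too. Indeed, $\theta$ is up to sign the iterated residue of $\Omega/G$, where $\Omega$ is the volume form of $\nA^{N+1}$ and $G=(F_0+sF_1)F_2\cdots F_c$, and
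$$\kappa(w\Omega/G)=\kappa(wG^{p-1}\Omega)/G.$$
Since $M\cap R_1\theta$ contains $\Jac_X\theta$, Lemma \ref{l:cartier} shows that $\Res:M\cap R_1\theta\to H^0(C,\omega_C)$ is surjective.

Now let $u\in\MJ(\sO_X)_x$. Choose $w\in R_1$ such that $w\theta\in M$ has the same residue as $u\theta$. Then $(u-w)\theta$ is regular on $Y_1$, so it lies in $\omega_{R_1}$. Applying $\phi$ and Lemma \ref{l:ord} gives $u-w\in R_1$. Hence $u\in R_1\cap K$, which is $R$ by faithful flatness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The formula is Theorem \ref{t:colon}. For the second assertion let $X$ be affine and let $Y$ be a log resolution of $\Jac_X$. A general $\phi\in\mf n$ has $\ord_E\phi=-a_E$ for the finitely many $E\subset Y$ lying over $\Sing X$. Let $\eta$ be a local section of $\omega_X$. If $\eta\in\GR_X$, then $\phi(\eta)\in\MJ(\sO_X)$ by Lemma \ref{l:ord}. Conversely, if $\phi(\eta)\in\MJ(\sO_X)$, then $\eta$ has no pole along these $E$, and so is regular on $Y$. Thus $\phi$ induces an injection $\omega_X/\GR_X\to\sO_X/\MJ(\sO_X)$.
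\end{proof}

\section{Mather-Jacobian multiplier ideals and complete intersections}

\noindent In this section we prove Theorem \ref{t:B}, beginning with arbitrary varieties. The idea is to restrict to a curve on the zero set of $\phi(\omega_X)$, and to use that the conductor of a curve lies in no proper principal ideal.

\begin{theorem}\label{t:lci}
If $t\ge d-1$, then conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{t:B} are equivalent.
\end{theorem}

\begin{proof}
If (1) holds, then $\mf d_X$ is trivial and $\omega_X$ is free near $x$, so Theorem \ref{t:colon} gives (2). If (2) holds and $u\omega_X\subseteq\GR_X(\mf m^t)$ at $x$, then $u\omega_X\subseteq\sum u_i\omega_X$ near $x$ for finitely many sections $u_i$ of $\MJ(\mf m^t)$. So $\ord_Eu\ge\min_i\ord_Eu_i$ for all $E$ over that neighborhood, and (3) follows.

Now assume (3), and suppose that $\mf d_X\subseteq\mf m$. We may take $X=\Spec R$ affine. By Theorem \ref{t:colon} we have $(\MJ(\mf m^t):\mf d_X)=\MJ(\mf m^t)$ at $x$. For $d=1$ this is impossible, since $\MJ(\mf m^t)$ is invertible on $X'$. So let $d\ge2$. As $\mf d_X^n\MJ(\sO_X)\subseteq\MJ(\mf m^t)$ for integers $n\ge t$, we obtain
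\begin{equation}\label{e:const}
\MJ(\mf m^r)_x=\MJ(\sO_X)_x\qquad\text{for }0\le r\le t.
\end{equation}

Let $E$ be a prime divisor on $X'$ whose image contains $x$. Both $\mf m$ and $\Omega^d_{X'}$ have order zero along $E$. So there is $u\in K$ with $u\omega_X\subseteq\mf m^{\lceil t\rceil}\Omega^d_{X'}$ inside $\Omega^d_K$ and with $\ord_E(u\omega_X)=0$. By (3) and Lemma \ref{l:ord},
$$0\le\ord_Eu+a_E=-\ord_E\mf d_X.$$
After shrinking $X$, the zero set of $\mf d_X$ thus has codimension at least two.

Choose a projective birational morphism $f:Y\to X$ with $Y$ normal, which is an isomorphism over $U=X_{\rm reg}$, and such that $\Jac_X\sO_Y$ and $\mf m\sO_Y=\sO_Y(-Z)$ are invertible. In characteristic zero take a log resolution. Then $\mf n\sO_Y$ is invertible. Choose general elements $\phi\in\mf n$ and $h_1,\dots,h_{d-2}\in\mf m$. They define effective Cartier divisors $C$ and $H_i$ on $Y$ with
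$$\ord_E\phi=-a_E+\ord_EC\ \text{ for all }E\text{ over }X,\qquad \Div_Yh_i=Z+H_i.$$
Here we choose from finite-dimensional spaces of generators, large enough that the linear systems embed $U$. Thus Bertini's theorem applies on $U$ in every characteristic, and the systems are base point free on $Y$.

Set $\Gamma=C\cap H_1\cap\dots\cap H_{d-2}$. It misses $\Sing Y$ and meets $Y\setminus U$ in a finite set. On $U$ it is a transversal intersection. So $\Gamma$ is a reduced local complete intersection curve, finite over $X$ and birational onto its image.

\begin{claim}\label{c:meet}
The curve $\Gamma$ contains a point $P$ of $Z$.
\end{claim}

\noindent\emph{Proof of claim.} The ideal $\mf q=\phi(\omega_X)$ lies in $\mf d_X\subseteq\mf m$. By Lemma \ref{l:ord} its zero set has a component $S\ni x$ of dimension $d-1$. If $E\subset Y$ is a prime divisor dominating $S$, then $\ord_EC=\ord_E\mf q-\ord_E\mf d_X>0$. Moreover $E$ maps onto the blow-up of $S$ at $x$. The exceptional divisor of this blow-up is projective of dimension $d-2$, and the $h_i$ give sections of an ample line bundle on it. These $d-2$ sections have a common zero, which proves the claim.

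\medskip
Define $\theta$ by $\phi(\theta)=1$, and put $\sigma=\theta/(h_1\cdots h_{d-2})$ and $D=C+\sum H_i$. Then $\ord_E\sigma=a_E-(d-2)\ord_E\mf m-\ord_ED$. Therefore
$$M:=H^0(X,\MJ(\mf m^{d-2}))\,\sigma=\{\eta\in\Omega^d_K\mid\ord_E\eta\ge-\ord_ED\text{ for all }E\}.$$
Adjunction on the smooth locus of $Y$ gives a map $\Res:M\to H^0(\Gamma,\omega_\Gamma)$. Let $\Gamma'$ be the normalization of $\Gamma$.

\begin{claim}\label{c:lift}
The image of $\Res$ contains $H^0(\Gamma',\omega_{\Gamma'})$.
\end{claim}

\noindent\emph{Proof of claim.} In characteristic zero $M=H^0(Y,\omega_Y(D))$. Each of $Y$, $C$, $C\cap H_1,\dots$ is smooth, and is projective and birational over its affine image in $X$. On such a variety $T$ we have $H^1(T,\omega_T\otimes L)=0$ for $L$ globally generated, by relative Kawamata-Viehweg vanishing. So each of the successive residue maps is surjective.

In characteristic $p$ the module $M$ is $\kappa$-stable, because $D$ is effective. Hence so is its image. Also $M$ contains $\Jac_X\mf m^{d-2}\sigma$, so the image contains a form that is nonzero on every component of $\Gamma$. Lemma \ref{l:cartier} now proves the claim.

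\medskip
By \eqref{e:const} we have $\MJ(\mf m^{d-2})_x=\MJ(\mf m^{d-1})_x$. So near $P$ every element of $M$ is a section of $\omega_Y(D-Z)$. Let $z$ be a local equation of $Z$ at $P$. As $\Gamma$ is affine, Claim \ref{c:lift} gives $z^{-1}\omega_{\Gamma'}\subseteq\omega_\Gamma$ at $P$. But $\omega_{\Gamma'}$ is the largest $\sO_{\Gamma'}$-submodule of $\omega_\Gamma$. Hence $z^{-1}\omega_{\Gamma'}\subseteq\omega_{\Gamma'}$ at $P$, which contradicts $z(P)=0$.
\end{proof}

For normal varieties we need the following fact. For surfaces in characteristic zero it is contained in \cite{EI}.

\begin{lemma}\label{l:rdp}
Let $X$ be normal, with $\Char k=0$ or $d=2$. Let $\xi$ be a singular point of codimension two at which $\MJ(\sO_X)$ is trivial. Then $\sO_{X,\xi}$ is a rational double point and a complete intersection.
\end{lemma}

\begin{proof}
Let $Y$ be the minimal resolution of $\Spec\sO_{X,\xi}$. The divisor $\Lambda=\sum_{E\subset Y}a_EE$ is exceptional and effective. For general $\phi\in\mf n$, the form $\theta$ with $\phi(\theta)=1$ has divisor $\Lambda-C$, where $C$ is the strict transform of the divisor of $\phi(\omega_X)$. Both $K_Y$ and $C$ are nef, so $\Lambda\sim K_Y+C$ is nef. Negative definiteness forces $\Lambda=0$. Hence $K_Y$ is numerically trivial, which characterizes rational double points, and $C=0$. By Lemma \ref{l:ord}(2), $\phi(\omega_X)$ is trivial at $\xi$, and therefore so is $\mf d_X$.
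\end{proof}

\begin{theorem}
Let $X$ be normal, and assume that $d=2$, or that $d\ge3$ and $\Char k=0$. Then the conditions of Theorem \ref{t:B} are equivalent for all $t\ge d-2$.
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) did not use the bound on $t$. Assume (3), and suppose that $\mf d_X\subseteq\mf m$. By coherence we may shrink $X$ so that $(\MJ(\mf m^t):\mf d_X)=\MJ(\mf m^t)$ everywhere. If $\mf d_X$ vanished at a point $\xi$ of codimension two, then $\MJ(\mf m^t)_\xi$ would be a proper ideal of finite colength by Lemma \ref{l:rdp}, and its colon by $\mf d_X$ would be strictly larger. So $\mf d_X$ is trivial in codimension two. This settles $d=2$.

Let $d\ge3$ and keep the notation of the proof of Theorem \ref{t:lci}. Both \eqref{e:const} and Claim \ref{c:meet} remain valid. Consider the smooth surface $T=C\cap H_1\cap\dots\cap H_{d-3}$, and let $\tau$ be the residue of $\theta/(h_1\cdots h_{d-3})$ on $T$. As in Claim \ref{c:lift}, the map
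\begin{equation}\label{e:surj}
H^0(X,\MJ(\mf m^{d-3}))\longrightarrow H^0(T,\omega_T),\qquad u\longmapsto u\tau,
\end{equation}
is surjective. By \eqref{e:const} we get $H^0(T,\omega_T)=H^0(T,\omega_T(-Z))$.

It follows that the normalization $T_0$ of $f(T)$ is smooth over $x$. Otherwise let $Z_0\le Z|_T$ be the pull-back of the fundamental cycle on the minimal resolution of a singular point over $x$. Then $H^1(T,\omega_T(-Z_0))=0$, and so
$$\dim H^0(\omega_T)/H^0(\omega_T(-Z_0))\ge\chi(\omega_T|_{Z_0})=\tfrac12(K_T\cdot Z_0-Z_0^2)>0,$$
a contradiction.

Since $\mf d_X$ is trivial in codimension two and $\phi$ is general, $f(C)\cap\Sing X$ has dimension at most $d-3$. Hence $f(T)\cap\Sing X$ is finite. So $\tau$ is regular on $T_0$ outside a finite set, and therefore also at the smooth points over $x$. By \eqref{e:surj} and \eqref{e:const}, $\tau=u\tau$ for some $u\in\MJ(\mf m^{d-2})_x$. As $x\in f(T)$, this $u$ is a unit. Thus $a_E+1\ge d-1$ for every $E$ centered at $x$.

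Embed $X$ near $x$ with codimension $c$ in a smooth variety $A$ of minimal dimension, so that $I_X\subseteq\mf m_{A,x}^2$. By inversion of adjunction \cite{dFD,Is}, the infimum of these numbers $a_E+1$ is the minimal log discrepancy of $(A,I_X^c)$ at $x$. Blowing up $x$ shows that it is at most $(d+c)-2c$. So $c\le1$, which contradicts $\mf d_X\subseteq\mf m$.
\end{proof}

The following examples complete the proof of Theorem \ref{t:B}. In both, $x$ is the origin and $X$ is not a local complete intersection at $x$.

\begin{example}
(1) Let $d\ge2$ and $X=X_0\times\nA^{d-2}$, where $X_0\subset\nA^5$ is defined by the five monomials $x_ix_{i+2}$, $i\in\mathbb Z/5$. This cone over a pentagon is a Gorenstein union of five planes, with normal crossings outside the vertex. Consider the component $L\cong\nA^d$ of $X$ on which $x_1x_2\ne0$. On $L$, a generator of $\omega_X$ is the volume form divided by $x_1x_2$, and the Jacobian matrix gives $\Jac_X\sO_L=x_1x_2\,\mf p$ with $\mf p=(x_1,x_2)$.

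Let $E$ be a divisor over $L$ with discrepancy $k_E\ge0$. Then $k_E+1$ is at least the sum of the orders of the coordinates, so
$$k_E+1\ge2\ord_E\mf p+(d-2)\ord_E\mf m.$$
For $0\le t<d-1$ this gives $k_E\ge\ord_E\mf p+\lfloor t\ord_E\mf m\rfloor$, as one sees by treating $\ord_E\mf m=0$ and $\ord_E\mf m>0$ separately. Hence $x_1x_2\in\MJ(\mf m^t)$. By symmetry $\MJ(\mf m^t)\cdot\omega_X\supseteq\omega_{X'}\supseteq\GR_X(\mf m^t)$. So conditions (2) and (3) hold for all such $t$.

(2) Let $d\ge3$ and $X=X_0\times\nA^{d-3}$, where $X_0\subset\nA^5$ is the cone over the smooth cubic scroll in $\mathbb P^4$. Then $X$ is normal. On the blow-up $Y_0$ of the vertex, $\widehat K_{Y_0/X_0}$ and $J_{Y_0/X_0}$ are both twice the exceptional divisor. So $\Lambda_Y=0$ on $Y=Y_0\times\nA^{d-3}$, and $\mf m\sO_Y$ defines a smooth subvariety of codimension $d-2$. For $0\le t<d-2$ we get $\MJ(\mf m^t)=\sO_X$, so conditions (2) and (3) hold.
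\end{example}

\section{Mather-Jacobian multiplier ideals on surfaces}

\noindent In this section $X$ is a surface and $(R,\mf m)$ is its local ring at a closed point $x$. We write $\MJ=\MJ(\sO_X)_x$, which is an ideal of $R$ by Proposition \ref{p:ideal}. Let $Y\to\Spec R$ be a log resolution of $\Jac_X\cdot\mf m$, and let $E=\sum E_i$ be the reduced fiber over $x$. The $E_i$ are the \emph{exceptional} curves, and their intersection matrix is negative definite. A divisor $G$ is \emph{antinef} if $G\cdot E_i\le0$ for all $i$. An antinef divisor whose non-exceptional part is effective is itself effective.

Put $\Lambda=\Lambda_Y$, and let $\Lnum=\sum b_iE_i$ be numerically equivalent to $\Lambda$. If $\pi:W\to Y$ is a sequence of point blow-ups, both divisors change by pulling back and adding $K_{W/Y}$. So the condition that all $b_i>-1$ does not depend on $Y$.

\begin{proposition}\label{p:nec}
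If every integrally closed ideal of finite colength in $\MJ$ is an MJ-multiplier ideal, then $b_i>-1$ for all $i$.
\end{proposition}

\begin{proof}
Away from finitely many points, $X'$ is smooth and $\MJ(\sO_X)$ is invertible on it. Apply Bertini's theorem there, to a space of sections that gives an embedding. We find $g\in\MJ$ with
$$\Div_Yg+\Lambda=\Gamma+B,$$
where $B\ge0$ is exceptional and $\Gamma$ is reduced without exceptional components. After further blow-ups, $\Gamma$ is smooth and $\Gamma+E$ has simple normal crossings.

Let $\widehat Y$ be the base change of $Y$ to the completion $\widehat R$. On $\widehat Y$ the curve $\Gamma$ splits into disjoint branches $\Gamma_P$, one for each $P\in\Gamma\cap E$. The morphism $\widehat Y\to\Spec\widehat R$ is finite outside the closed point. So for each $P$ there is a section
$$w_P\in H^0\bigl(\widehat Y,\sO(\Lambda-B-E-\Gamma+\Gamma_P)\bigr)$$
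that does not vanish identically on $\Gamma_P$. Let $\mf a$ be the integral closure of $gR+\mf m^n\MJ$, an ideal of finite colength in $\MJ$. As sections of $\sO(\Lambda)|_{\Gamma_P}$, its elements vanish to order at least $n$ at $P$. Fix $n$ so large that no $w_P$ lies in $\mf a\widehat R$.

By hypothesis $\mf a=\MJ(\mf b^t)$ for some $\mf b$ and $t\ge0$. By Remark \ref{r:res}, $\mf a=H^0(Y,\sJ\otimes\sO(\Lambda))$, where $\sJ$ is the ordinary multiplier ideal of $(\mf b\sO_Y)^t$. Write $\mf b\sO_Y=\mf c\cdot\sO_Y(-G)$, where $G$ is exceptional and $\mf c$ vanishes along no $E_i$. Since $g\in\mf a$, we have
\begin{equation}\label{e:g}
\sO_Y(-\Gamma-B)\subseteq\sJ,\qquad tG<B+E\ \text{ along every }E_i.
\end{equation}

We claim that $t\ord_P\mf c\ge1$ for every $P\in\Gamma\cap E$. Otherwise the multiplier ideal of $\mf c^t$ is trivial at $P$. (This holds in any characteristic, since orders of weak transforms do not increase under point blow-ups.) The inequality in \eqref{e:g} then gives $\sO_Y(-B-E)\subseteq\sJ$ at $P$. So $w_P$ is a section of $\sJ\otimes\sO(\Lambda)$ at $P$. It is one at every other closed point by the inclusion in \eqref{e:g}. Flat base change gives $w_P\in\mf a\widehat R$, a contradiction.

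Some element of $\mf b$ gives a nonzero section of $\sO(-G)|_{E_i}$, and it vanishes to order at least $\ord_P\mf c$ at each $P\in E_i$. By the claim, $-tG\cdot E_i\ge\Gamma\cdot E_i$. Since $\Gamma\equiv\Lnum-B$, the exceptional divisor $tG+\Lnum-B$ is antinef, hence effective. By \eqref{e:g}, all coefficients of $\Lnum$ exceed $-1$.
\end{proof}

For the converse we adapt the chains of blow-ups of Lipman-Watanabe \cite{LW}, in the form given by Tucker \cite{Tu}.

\begin{proposition}\label{p:suf}
If $b_i>-1$ for all $i$, then every integrally closed ideal $\mf a\subseteq\MJ$ is an MJ-multiplier ideal.
\end{proposition}

\begin{proof}
Take $Y$ to be a log resolution of $\Jac_X\cdot\mf m\cdot\mf a$, with $\mf a\sO_Y=\sO_Y(-F)$. Then $F+\Lambda\ge0$. So $H^0(Y,\sO(-F))\subseteq\MJ\subseteq R$, and this ideal equals $\mf a$ because $\mf a$ is integrally closed.

Let $m_i=\ord_{E_i}F$ and $e_i=-F\cdot E_i\ge0$. Choose a rational $0<\epsilon<1$ with $\lfloor\epsilon F\rfloor=0$ and $\epsilon(m_i+1)<b_i+1$ for all $i$. Let $n_i\ge1$ be the largest integer with $\epsilon(m_i+n_i)<b_i+1$, so that
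\begin{equation}\label{e:ni}
0\le\epsilon(m_i+n_i)-b_i<1.
\end{equation}
Mark $e_i$ general points on $E_i$. Over each of them perform a chain of $n_i$ blow-ups: first at the point, and then each time at a general point of the newest curve. Let $\pi:W\to Y$ be the result.

The divisor $K_{W/Y}$ has coefficient $l$ on the $l$-th curve of a chain. It has degree $e_i$ on the strict transform of $E_i$, degree $-1$ on the last curve of a chain, and degree $0$ on the other new curves. Hence $\pi^*F+K_{W/Y}$ is antinef, and so is
$$G_0:=(1+\epsilon)(\pi^*F+K_{W/Y})+\pi^*(\Lambda-\Lnum).$$
Its non-exceptional part is effective, so $G_0\ge0$. Since $\Lambda_W=K_{W/Y}+\pi^*\Lambda$, we have
$$\lfloor G_0\rfloor-\Lambda_W=\pi^*F+\lfloor\epsilon(\pi^*F+K_{W/Y})-\pi^*\Lnum\rfloor.$$
By \eqref{e:ni} this is at most $\pi^*F$. Equality holds along the non-exceptional curves and along the last curve of each chain.

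Let $A\ge0$ be an exceptional divisor on $W$ with $-A$ ample. Put $G=G_0+\delta(A+\pi^*F)$, with $\delta>0$ rational and so small that $\lfloor G\rfloor=\lfloor G_0\rfloor$. For $n$ large and divisible, $\sO_W(-nG)$ is globally generated and $nG\ge\pi^*F$. So $\mf b:=H^0(W,\sO(-nG))$ is an ideal of $R$, and
$$\MJ(\mf b^{1/n})=H^0(W,\sO(\Lambda_W-\lfloor G_0\rfloor))\supseteq\mf a.$$

For the other inclusion it suffices to treat a nonzerodivisor $u\in\MJ(\mf b^{1/n})$, since these generate the ideal. Write $\Div_Yu-F=T-N$, with $T,N\ge0$ having no common component. Then $N$ is exceptional, and $\pi^*(T-N)$ has nonnegative coefficient on the last curve of each chain. So if $E_i$ is a component of $N$, then $T$ passes through all the marked points of $E_i$. This gives
$$T\cdot E_i\ge e_i=(T-N)\cdot E_i,$$
that is, $N\cdot E_i\ge0$. Hence $N^2\ge0$, so $N=0$ and $u\in\mf a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
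The inclusion is Proposition \ref{p:ideal}. The equivalences follow from Propositions \ref{p:nec} and \ref{p:suf}. If $X$ is a local complete intersection, then $\mf n$ is free at $x$, so $\Lambda\sim K_Y$ by Lemma \ref{l:ord}. The $b_i$ are then the discrepancies of $X'$, and (3) says that $X'$ is log terminal over $x$. In particular (3) holds at smooth points and at rational double points. If $X$ is normal, then $\Lnum=\Lambda$ is integral, so (3) says that $\MJ=R$. By Lemma \ref{l:rdp}, $x$ is then a smooth point or a rational double point.
\end{proof}

\end{document}
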